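\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hj}{\hat\jmath}

\begin{document}
\title{Regge Gravity and Yang-Mills Theory from the Spin-Foam of a Simple Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We construct spin-foam models based on one compact simple group $G$, and prove that at large spins they describe Regge gravity coupled to lattice Yang-Mills theory. In 3D, $G$ is any such group of rank at least two. We integrate out the coset sector and obtain the leading vertex amplitude in closed form. The Yang-Mills kinetic term arises from the volume of the unified theory. Boundary Wilson loop correlators converge to those of heat-kernel lattice gauge theory, with an error of order the inverse spin and with no expansion in the gauge coupling. We also obtain the asymptotics of a 4D vertex for $Spin(4+N)$.
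\end{abstract}

\maketitle

\emph{Introduction.} A quantum theory that unifies gravity with the gauge interactions has to show that both can be recovered from its amplitudes. Classical theories in which the two arise from one gauge group are well developed \cite{Peldan,Smolin,TK,GUT}, and Smolin suggested quantizing them as spin-foams \cite{Smolin}. Alexander, Marcian\`o and Tacchi \cite{AMT} proposed such a model in 3D, with group $Spin(4)$, and wrote a correlator of two Wilson loops on one tetrahedron.

Their model leaves three problems. The group is already a product, so there is no coset sector. The Yang-Mills (YM) spins are fixed multiples of the gravitational ones, so the state sum has no independent electric fluxes. (Classically, with an invertible triad, their constraint $B_{YM}\propto B_{GR}$ and the two Gauss laws force the two connections to coincide.) Finally, no YM limit of the amplitudes is derived. Other spin-foam models add the gauge group as a separate sector \cite{OP,Speziale,SV}. The closest to ours is Speziale's 3D model \cite{Speziale}, which is defined as a power series in the coupling and has its semiclassical limit established for $SU(2)$.

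In this letter we solve the three problems, in Euclidean signature and on a fixed triangulation. The main result is Eq.~(\ref{main}) below: for a simple group, the 3D amplitude is a gravitational factor times the full lattice YM partition function, up to a controlled error. To our knowledge, this is the first derivation of both sectors from the spin-foam amplitudes of a simple group. We borrow the idea of an embedding map from the EPRL model \cite{EPRL}, and the coherent state method from \cite{LS,Barrett}.

\emph{A spin-foam for a simple group.} The construction has the following ingredients.

\emph{i)} $G$ is compact, simple and simply connected, with invariant product $(\,,)$ on $\fg$. A subgroup $L$ describes gravity. With $\tilde H$ the identity component of its centralizer, we set $K=L\tilde H$. The YM group is $H=K/L$, and $\fg=\fl\oplus\fh\oplus\fm$ orthogonally. We also fix a dominant weight $\mu$.

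\emph{ii)} In 3D, $G$ has rank at least two, $L$ is the $SU(2)$ of the highest root $\theta$, $\mu=\theta$ and $(\theta,\theta)=1$. Then $G/K$ is a Wolf space \cite{Wolf}, and $\fm_{\mathbb C}$ consists of $2r$ doublets of $L$, where $r+2$ is the dual Coxeter number. For example, $G=SU(7)$ gives $\fh=\mathfrak u(5)$ and $G=E_8$ gives $\fh=\mathfrak e_7$. For $G=Spin(5)$, $K$ is the $Spin(4)$ of \cite{AMT}.

\emph{iii)} In 4D, $G=Spin(4+N)$ with $N\ge3$, $L=Spin(4)$, $H=SO(N)$ and $\fm=\mathbb R^4\otimes\mathbb R^N$. We take $\mu=(\mu_1,\mu_2,0,\dots,0)$ with integers $\mu_1>\mu_2>0$.

\emph{iv)} In both cases $K$ has maximal rank, the roots orthogonal to $\mu$ are exactly those of $\fh$, and a central element $z\in L$ acts on $\fm$ as $-1$.

\emph{v)} Faces of the foam carry irreps $\cV_\lambda$ of $G$ with highest weight $\lambda=j\mu+\rho$. Here $j$ is a positive integer and $\rho$ is the highest weight of an irrep $\cW_\rho$ of $H$. The two labels are independent, except that $\lambda$ must be dominant, which holds once $j\ge C|\rho|$. Under $K$ the highest weight vector generates a copy of $\cU_j\otimes\cW_\rho$, where $\cU_j$ is the irrep of $L$ of weight $j\mu$. We denote by $Y$ this isometric embedding into $\cV_\lambda$.

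The Weyl vectors of $\fg$ and $\fh$ differ by a weight of $\fl$. Casimirs and dimensions therefore satisfy
\be\label{cas}
C_G(j\mu+\rho)=C_G(j\mu)+C_H(\rho),\qquad
\dim\cV_{j\mu+\rho}=\dim\cV_{j\mu}\,\dim\cW_\rho\,\big(1+O(|\rho|/j)\big).
\ee
Throughout, $j_e=k\hj_e$ with $k\to\infty$ and $\hj_e$ in a compact subset of $(0,\infty)$. We write $|\rho|=\max_e|\rho_e|$. The positive constants $C,p,\eta,\kappa$ may change from line to line, and never depend on $k$ or $\rho$.

\emph{The 3-dimensional model.} Let $B$ be a $\fg$-valued 1-form. Eliminating the scalar multiplet from the action of \cite{AMT} leaves a term proportional to the volume of the metric $(B_\alpha,B_\beta)$. We subtract from it the cubic invariant, and take the weight
\be\label{action}
\exp\Big[i\!\int (B\wedge F(A))-\beta\!\int U(B)\,d^3x\Big],\qquad
U(B)=\sqrt{\det(B_\alpha,B_\beta)}-(B_1,[B_2,B_3]).
\ee
The potential is non-negative, and its zeros of rank three are the oriented triads of subalgebras conjugate to $\fl$. This is the calibration property of the Cartan 3-form \cite{Tasaki}. Indeed, let $X_1,X_2,X_3$ be orthonormal, with $X_1$ conjugated into the Cartan subalgebra. Then $(X_1,[X_2,X_3])\le\max_\alpha|\alpha(X_1)|\le1$. Equality forces $X_1$ to be a long root and $X_2,X_3$ to span its root plane.

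The potential thus selects the breaking $G\to K$. Let $B=\mathsf e+b$, with $\mathsf e$ an oriented $\fl$-valued triad and $b$ an $\fh$-valued form. Then $U=\frac12|b|^2\det\mathsf e+O(b^3)$. This is first-order YM theory with squared coupling $\beta$, the same for all factors of $H$.

Guided by (\ref{action}), we \emph{define} a state sum on a compact oriented triangulated 3-manifold as follows.

\emph{i)} Each edge carries $\lambda_e=j_e\theta+\rho_e$ with $|\rho|\le\epsilon k$. The small constant $\epsilon$ delimits the broken phase, and will not appear in the result. The image of $Y$ is the subspace of $\cV_\lambda$ on which the spin of $L$ is largest. It plays the role of the condition $U=0$.

\emph{ii)} On each triangle $a$, let $i_a$ be the unit $SU(2)$ intertwiner in Wigner's convention, and let $\iota_a$ be an $H$ intertwiner. Put $\Phi_a\iota_a=\Pi_G Y^{\otimes3}(i_a\otimes\iota_a)$, where $\Pi_G$ projects on $G$-invariants. Let $\hat\Phi_a$ be the partial isometry in the polar decomposition of $\Phi_a$. For unit $\iota_a$, the contraction of the four $\hat\Phi_a\iota_a$ of a tetrahedron is a $6j$ symbol of $G$, written $\{6\lambda\}_G$. The contraction of the four $\iota_a$ is $\{6\rho\}_H$.

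\emph{iii)} The unified and gravitational edge lengths are given by $\Lambda_e^2=C_G(\lambda_e)$ and $\ell_e^2=C_G(j_e\theta)=j_e(j_e+r+1)$. We discretize $\int U$ on a tetrahedron $\tau$ as the difference of Euclidean volumes $V_\tau(\Lambda)-V_\tau(\ell)$. The second term is independent of $\rho$, and only fixes the cosmological constant.

For a function $\Psi$ of the boundary gauge labels, the amplitude at given spins is
\be\label{Z}
Z(j)=\sum_{\rho,\iota}\Psi(\rho_\partial,\iota_\partial)\prod_{e\ \rm int}\dim\cV_{\lambda_e}\prod_\tau\{6\lambda\}_G\;e^{-\beta[V_\tau(\Lambda)-V_\tau(\ell)]}.
\ee
The $\iota$ run over orthonormal bases, with dual intertwiners on the two sides of an interior triangle. No YM action has been added to (\ref{Z}).

\emph{Coherent spin-networks in the broken phase.} We first prove an estimate valid in both dimensions. Take a connected graph with $n$ nodes, each link $e$ joining two distinct nodes $s=s(e)$ and $t=t(e)$. Give each link a label $\lambda_e$ and two frames $x_e,y_e\in L$. Give each node a unit $H$ intertwiner $\iota_a$, with dual representations on the outgoing links. Let $v_j$ be the unit highest weight vector of $\cU_j$, and set
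\[
T_e^{(j)}(g)=\langle x_ev_j|\,Y^\dagger\pi_{j\mu+\rho_e}(g)\,Y\,|y_ev_j\rangle\in{\rm End}\,\cW_{\rho_e},\qquad
f_e(g)=\langle x_ev_1,\pi_\mu(g)\,y_ev_1\rangle .
\]
With normalized Haar measures and $g_n=l_n=1$, the unified and gravitational evaluations are
\[
\cA_G=\int_{G^{n-1}}\!dg\;\Big(\bigotimes_a\iota_a\Big)\cdot\bigotimes_eT_e^{(j_e)}(g_s^{-1}g_t),\qquad
\cA_L=\int_{L^{n-1}}\!dl\;\prod_ef_e(l_s^{-1}l_t)^{j_e}.
\]
Let $\cA_H$ be the contraction of the $\iota_a$ alone. We will often use that a contraction of unit tensors over such a graph has modulus at most one, by the Cauchy-Schwarz inequality.

Let the data $(\hj,x,y)$ range over a compact set. Assume that $\prod|f_e|=1$ holds at finitely many points $c\in L^{n-1}$, depending continuously on the data. Assume also that these are non-degenerate stationary points of $S=\sum\hj_e\log f_e$ on $L^{n-1}$. Write $\cA_L^c$ for the leading stationary phase contribution of $c$ to $\cA_L$.

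At $c$ the vectors $l_sx_ev_{j_e}$ and $\psi_e=l_ty_ev_{j_e}$ agree up to a phase. Define $B_e\in\fl$ by $\langle\psi_e,X\psi_e\rangle=-i(B_e,X)$ for $X\in\fg$. Put $D_e={\rm ad}\,B_e|_\fm$, which is invertible, and $|D_e|=\sqrt{-D_e^2}$. For $X_a\in\fm$ with $X_n=0$, set
\be\label{Q}
Q_c(X)=\sum_e\Big[\tfrac12\big(X_s-X_t,|D_e|(X_s-X_t)\big)-i(D_eX_s,X_t)\Big],\qquad
\cG_c=\int_{\fm^{n-1}}\frac{e^{-Q_c(X)/2}\,dX}{{\rm vol}(G/K)^{n-1}}.
\ee

\textbf{Theorem 1.} \emph{Let $d=(n-1)\dim(\fl\oplus\fm)$. For small $\epsilon$, uniformly in the data, in the $\iota_a$ and in $|\rho|\le\epsilon k$,}
\be\label{fact}
\cA_G=\cA_H\sum_c\cA_L^c\,\cG_c+O\big((1+|\rho|)^p\,k^{-1-d/2}\big).
\ee

\emph{Proof. i) The large parameter.} Choose an integer $j_0\le C(1+|\rho|)$ for which all $j_0\mu+\rho_e$ are dominant. The irrep $\cV_{j\mu+\rho}$ is generated by the product of highest weight vectors in $\cV_\mu^{\otimes(j-j_0)}\otimes\cV_{j_0\mu+\rho}$, and $\tilde H$ fixes $v_1$. Hence, exactly,
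\[
T_e^{(j_e)}=f_e^{\,j_e-j_0}\,T_e^{(j_0)}.
\]
Let $m=j_0/\hj_{\min}$, with $\hj_{\min}$ a fixed lower bound for the $\hj_e$. For small $\epsilon$ and large $k$ we have $m\le k/2$. Near any point with $\prod|f_e|=1$, the integrand of $\cA_G$ is
\[
e^{(k-m)S}\,u,\qquad u=\Big(\bigotimes_a\iota_a\Big)\cdot\bigotimes_ef_e^{\,m\hj_e-j_0}\,T_e^{(j_0)} .
\]
The exponents $m\hj_e-j_0$ are non-negative, $\frac12\le|f_e|\le1$ there, and $\|\pi_\nu(X)\|\le|\nu||X|$. So each $C^q$ norm of $u$ is bounded by a polynomial in $|\rho|$.

\emph{ii) Localization.} Both $S$ and $u$ are invariant under $g_a\to g_ah_a$ with $h_a\in\tilde H$, so the integral descends to $(G/\tilde H)^{n-1}$. If $|f_e(g)|=1$, then $x_e^{-1}gy_e$ preserves the highest weight line. The stabilizer of that line is the centralizer of $\mu$, which lies in $K$. Since the graph is connected and $g_n=1$, the condition $\prod|f_e|=1$ puts all the $g_a$ in $K$. The maxima are therefore the images of the points $c$. Outside fixed neighborhoods of them the integrand is $O(e^{-\kappa k})$.

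Near the maxima write $g_a=e^{X_a}l_a$ with $X_a\in\fm$. The measure of each node is $dX\,dl/{\rm vol}(G/K)$ times a smooth density equal to one at $X=0$. On $L$ we have $T_e^{(j_0)}=f_e^{j_0}\,1$, so $u(c)=e^{mS(c)}\cA_H$.

\emph{iii) The Hessian.} Conjugation by $z$ shows that $S$ is even under $X\to-X$. Thus $c$ is stationary in all directions, and the Hessian has no mixed $X$-$l$ block. The $l$ block is that of $\cA_L$. For the $X$ block we expand
\[
\langle\psi_e,e^{-X_s}e^{X_t}\psi_e\rangle=1-\tfrac12\|(X_s-X_t)\psi_e\|^2-\tfrac12\langle\psi_e,[X_s,X_t]\psi_e\rangle+O(X^3).
\]
The commutator term equals $\frac i2(D_eX_s,X_t)$. To compute the norm, conjugate $\psi_e$ to $v_{j_e}$. Different root planes send $v_{j_e}$ to orthogonal weight spaces. On the plane of a positive root $\alpha$ we have $|D_e|=j_e(\mu,\alpha)$, and the $SU(2)$ of that root gives $\|Xv_{j_e}\|^2=\frac12j_e(\mu,\alpha)|X|^2$. Hence $\|X\psi_e\|^2=\frac12(X,|D_e|X)$ for $X\in\fm$. The quadratic part of $kS$ in $X$ is then $-Q_c/2$. The real part of $Q_c$ is positive definite, because the graph is connected and $D_e$ is invertible.

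\emph{iv) The error.} We use Theorem 7.7.5 of \cite{Hormander}. Near a non-degenerate stationary point with ${\rm Re}\,S=0$, it gives $\int u\,e^{k'S}$ as $M$ terms, each a differential operator applied to $u$, with remainder at most $Ck'^{-M}\|u\|_{C^{2M}}$. The constant is uniform over compact families of such phases. Take $k'=k-m$ and $M\ge1+d/2$. Since $k'^{-d/2}=k^{-d/2}(1+O(m/k))$, steps \emph{i)} to \emph{iii)} give (\ref{fact}). $\square$

\emph{The one-vertex amplitude in closed form.} In 3D the coset integral can be done explicitly. Let the spins be the edge lengths of a Euclidean tetrahedron, with volume $V$ and exterior dihedral angles $\Theta_e$. Let $\bar e$ be the edge opposite to $e$, and put
\[
\Omega=\sum_{\{e,\bar e\}}j_ej_{\bar e},\qquad
\Delta=\Omega\sum_ej_e+\sum_{{\rm faces}\ a}\ \prod_{e\subset a}j_e+12\,iV,\qquad
\omega=\frac{(8\pi)^{2r}}{{\rm vol}(G/K)}.
\]

\textbf{Theorem 2.} \emph{Uniformly for $\hj$ in a compact set of non-degenerate tetrahedra and $|\rho|\le k^\eta$, with $\eta$ small,}
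\be\label{6j}
\{6\lambda\}_G=R\,\Big[\cos\cS\;\{6\rho\}_H+O\big((1+|\rho|)^p/k\big)\Big],
\ee
\[
R=\frac{\omega}{(2\Omega)^r\sqrt{12\pi V}},\qquad
\cS=\sum_e\big(j_e+\tfrac12\big)\Theta_e+\frac\pi4+2r\arg\Delta .
\]

The coset sector changes the Ponzano-Regge measure and adds a scale-invariant phase, while the gauge sector stays fully quantum. Mixtures of large and small spins were studied for $SU(2)$ in \cite{BF}, and certain multiplicity-free $SU(N)$ symbols in \cite{AMS}.

\emph{Proof. i) Stationary points.} Identify $\fl$ with $\mathbb R^3$ through the basis $-i\sigma_i/2$. Take vertices $p_1,\dots,p_4$, put $q_a=p_a-p_4$, and choose $\det(q_1,q_2,q_3)=6V>0$. Node $a$ is the face opposite to $p_a$. For $(abcd)$ an even permutation, let $B_{ab}=p_d-p_c$ and $j_{ab}=|B_{ab}|$. Then $B_{ba}=-B_{ab}$ and $\sum_bB_{ab}=0$. On the link from $a$ to $b$, choose $x_e=y_e$ so that $x_ev_{j_e}$ points along $B_{ab}$.

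The condition $\prod|f_e|=1$ says that the rotated faces fit into a tetrahedron with the same edge lengths. Up to signs of the $l_a$, which act trivially on integer spins, there are two solutions. The first, called $+$, is $l_a=1$ and has $\prod f_e^{j_e}=1$. The second, called $-$, is $l_a=\mathsf r_4^{-1}\mathsf r_a$, where $\mathsf r_a$ is the half-turn about the outward normal $N_a$. The product $\mathsf r_a\mathsf r_b$ is the rotation by $2\Theta_{ab}$ about $N_b\times N_a$, a positive multiple of $B_{ab}$. Hence $\prod f_e^{j_e}=e^{-2iS_0}$ at the second solution, where $S_0=\sum j_e\Theta_e$.

Both solutions are stationary because the faces close. For variations $\xi_a\in\fl$, the real part of the Hessian is a negative combination of the squares $|(\xi_a-\xi_b)\times B_{ab}|^2$, taken with the rotated vectors. Since $B_{ab},B_{bc},B_{ca}$ are independent, it vanishes only if all $\xi_a$ equal $\xi_4=0$. So Theorem 1 applies.

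\emph{ii) The coset determinant.} On each doublet, $D_e=-\frac i2B_e\cdot\sigma$ and $|D_e|=j_e/2$. At the point $+$, Eq.~(\ref{Q}) reads $Q=\frac14(X,\mathbf MX)$, where $\mathbf M$ is $2r$ copies of the $6\times6$ matrix
\[
M_{ab}=\Gamma_{ab}\,1-\epsilon_{abc}\,q_c\cdot\sigma,\qquad a,b,c\in\{1,2,3\}.
\]
Here $\Gamma_{aa}=\sum_{b\ne a}j_{ab}$, the sum including $b=4$, and $\Gamma_{ab}=-j_{ab}$ otherwise. We claim that
\be\label{det}
\det M=\Big(\det\Gamma+\sum_{a,b}\Gamma_{ab}\,q_a\cdot q_b-2i\det q\Big)^2 .
\ee
Under $M\to OMO^T$, with $O$ real and acting on the node index, $\Gamma\to O\Gamma O^T$ and $q\to(\det O)(O^T)^{-1}q$. Both sides of (\ref{det}) are multiplied by $(\det O)^4$. Using this and a rotation of the $\sigma_i$, we may take $\Gamma=1$ and $q={\rm diag}(s_1,s_2,s_3)$. Conjugation by ${\rm diag}(\sigma_1,\sigma_2,\sigma_3)$ then turns $M$ into two copies of
\[
\begin{pmatrix}1&is_3&is_2\\ is_3&1&is_1\\ is_2&is_1&1\end{pmatrix},
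\]
whose determinant is $1+\sum s_i^2-2is_1s_2s_3$. This proves (\ref{det}).

By the matrix-tree theorem, $\det\Gamma$ is the sum of the products $j_ej_{e'}j_{e''}$ over the four faces and over the twelve triples containing a pair of opposite edges. The middle term of (\ref{det}) is $\sum_ej_ej_{\bar e}^2$. Hence $\det M=\bar\Delta^2$. At the point $-$ the $B_e$ are reversed, up to a common rotation, so $Q$ is complex conjugated. Thus
\[
\cG_+=\omega^3\,\bar\Delta^{-2r},\qquad \cG_-=\omega^3\,\Delta^{-2r},
\]
where the branch of the square root is fixed by scaling $q$ to zero at fixed $\Gamma$.

\emph{iii) Normalization.} The $L$-invariant part of the coherent state of face $a$ is $\alpha_ai_a$ for a number $\alpha_a$. Apply Theorem 1 to the theta graph obtained by contracting this face with its conjugate. Its maxima $l=\pm1$ are non-degenerate as in \emph{i)}, and $\cA_L=|\alpha_a|^2$ is of order $k^{-3/2}$. Moreover $Q=P_a|X|^2/4$, where $P_a$ is the perimeter of the face. So, in operator norm,
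\[
\Phi_a^\dagger\Phi_a=\omega\,P_a^{-2r}\big(1+O((1+|\rho|)^p/k)\big).
\]
For $|\rho|\le k^\eta$ this is invertible, and $\hat\Phi_a=\Phi_a(\Phi_a^\dagger\Phi_a)^{-1/2}$. The contribution of the point $\pm$ to the $SU(2)$ symbol is therefore multiplied by
\[
\omega\,\Big(\prod_aP_a/|\Delta|^2\Big)^r\,e^{\pm2ir\arg\Delta}\,\{6\rho\}_H .
\]
The discriminant identity for the saddle of Racah's sum \cite{Gurau} states that $({\rm Re}\,\Delta)^2+144V^2=2\Omega\prod_aP_a$. The bracket is thus $1/(2\Omega)$.

\emph{iv) The two $SU(2)$ contributions.} It remains to identify $a_\pm=\cA_L^\pm/\prod\alpha_a$, where $\cA_L^\pm$ includes the sum over signs of the $l_a$. Wigner's intertwiner, evaluated on three spinors, is a monomial in their brackets. So the phase of $\alpha_a$ is linear in the spins at fixed frames. Choosing the frames locally smooth in the shape of the tetrahedron, we get
\[
a_\pm=C_\pm(j)\,e^{iF_\pm(j)}\,(1+O(1/k)),\qquad F_+-F_-=2S_0 .
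\]
The $C_\pm$ are continuous and homogeneous of degree $-3/2$. The $F_\pm$ are real, smooth and homogeneous of degree one. To leading order $a_++a_-$ is Wigner's $6j$ symbol. Along each integer ray $\nu j$, $\nu\to\infty$, this symbol is asymptotic to $\cos(S_0+\frac12\sum\Theta_e+\frac\pi4)/\sqrt{12\pi V}$ \cite{Roberts}.

Suppose that $4S_0(j)\notin2\pi\mathbb Z$. The two exponentials are then distinct characters of $\nu$, and the relation $F_+-F_-=2S_0$ prevents their interchange. Linear independence of characters gives
\be\label{half}
e^{iF_\pm}=e^{\pm iS_0},\qquad C_\pm=\frac{e^{\pm i(\frac12\sum\Theta_e+\frac\pi4)}}{2\sqrt{12\pi V}} .
\ee
For any other integer $j$, pick an edge with $\Theta_e\neq\pi/2$. One exists because $\mathbb R^3$ has no four orthogonal normals. By the Schl\"afli identity, $S_0(\nu j+1_e)=\nu S_0(j)+\Theta_e+O(1/\nu)$, so (\ref{half}) holds at $\nu j+1_e$ for large $\nu$. Continuity then gives $C_\pm(j)$, and comparing $\nu$ with $\nu+1$ gives $e^{iF_\pm(j)}$. So (\ref{half}) holds in all cases, and (\ref{6j}) follows. $\square$

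\emph{Yang-Mills theory and expectation values of holonomies.} Set $\beta=g_0^2/k$, with $g_0>0$ arbitrary. This keeps the gauge coupling fixed in units of the edge lengths, while these become large in Planck units. Define
\be\label{t}
t_e=2g_0^2\sum_{\tau\ni e}\frac{\partial V_\tau(\hj)}{\partial(\hj_e^2)},\qquad
Z_{YM}(\hj)=\sum_{\rho,\iota}\Psi(\rho_\partial,\iota_\partial)\prod_{e\ \rm int}\dim\cW_{\rho_e}\prod_ee^{-t_eC_H(\rho_e)/2}\prod_\tau\{6\rho\}_H .
\ee
This is the character expansion of lattice YM theory on the dual complex, with the heat kernel of time $t_e$ on the face dual to $e$. The $t_e$ are the cotangent weights of the finite element method, and they have the correct continuum normalization. To see this, let $b$ be a constant 1-form on $\tau$, with integrals $b_e$ along the edges. Varying the metric by $b\otimes b$ gives $\sum_e|b_e|^2\,\partial V/\partial(\hj_e^2)=\frac12V|b|^2$. The weights are positive near the equilateral geometry of any triangulation.

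\textbf{Theorem 3.} \emph{Let $\hj$ range over a compact set of geometries with non-degenerate tetrahedra and with $t_e>0$ on interior edges. Let $\Psi$ be polynomially bounded. Assume either that $\Psi$ has finite support, or that $t_e>0$ on boundary edges too. Then for small $\epsilon$, uniformly in $\hj$,}
\be\label{main}
Z(j)=\cN(j)\Big[\,Z_{YM}(\hj)\prod_\tau\cos\cS_\tau+O(1/k)\Big],\qquad
\cN=\prod_{a\ \rm int}(-1)^{P_a}\prod_{e\ \rm int}\dim\cV_{j_e\theta}\prod_\tau R_\tau .
\ee

\emph{Proof.} The sign in $\cN$ is the usual one from gluing Wigner intertwiners \cite{BNG}. Put $c_e=C_H(\rho_e)$ and $|c|=\sum c_e$. By (\ref{cas}), $\Lambda_e^2=\ell_e^2+c_e$. The volume is homogeneous of degree $3/2$ in the squared lengths, so Taylor's formula gives
\be\label{taylor}
\beta\sum_\tau[V_\tau(\Lambda)-V_\tau(\ell)]=\tfrac12\sum_et_ec_e+O\big(|c|/k+|c|^2/k^2\big).
\ee
Since $|c|\le C\epsilon^2k^2$, the remainder is at most $C(\epsilon^2+1/k)|c|$. Also $c_e\ge|\rho_e|^2$, and every label with infinite range has $t_e>0$. For small $\epsilon$ the exponential weight in (\ref{Z}) is therefore at most $Ce^{-\kappa|\rho|^2}$.

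For $|\rho|\le k^\eta$, use (\ref{cas}), (\ref{6j}) and (\ref{taylor}). Each term of $Z/\cN$ differs from the corresponding term of $Z_{YM}\prod\cos\cS_\tau$ by at most $Ck^{-1}(1+|\rho|)^pe^{-\kappa|\rho|^2}$. The number of intertwiners grows polynomially, so these errors sum to $O(1/k)$.

For $k^\eta<|\rho|\le\epsilon k$, use $|\{6\lambda\}_G|\le1$. The dimensions, the number of terms and $1/|\cN|$ are bounded by powers of $k$. The Gaussian bound makes this range smaller than any power of $1/k$, and the same holds for the tail of $Z_{YM}$. $\square$

A product of boundary Wilson loops of $H$ maps an admissible $\Psi$ to another one, $\Psi'$. Whenever the cosines and $Z_{YM}[\Psi]$ stay away from zero, we obtain
\be\label{loops}
\frac{Z[\Psi']}{Z[\Psi]}=\frac{Z_{YM}[\Psi']}{Z_{YM}[\Psi]}+O(1/k).
\ee
So the correlators of any number of such loops are those of lattice YM theory. A gravitational loop of integer spin acts only on the dependence of the boundary state on the $j_e$. Since (\ref{main}) is uniform, it can be summed against such a state when the state is supported on the allowed geometries. This covers mixed correlators of the type considered in \cite{AMT}.

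We can also sum over the interior spins. Fix the rescaled boundary spins, and let $E$ be the number of interior edges. Let $\chi$ be a smooth cutoff on their rescaled lengths, supported where Theorem 3 applies. With an orientation sign for each tetrahedron, the Regge equations are $\sum_{\tau\ni e}\pm(\pi-\Theta_{\tau e})\in2\pi\mathbb Z$ on interior edges.

\textbf{Theorem 4.} \emph{Suppose that, on the support of $\chi$, these equations are solved only at one geometry $\hj_*$. Suppose that the Hessian of $\sum_\tau\pm S_{0\tau}$ is non-degenerate there, for each choice of signs that solves them. Then}
\be\label{sum}
\sum_j\chi(j/k)\,Z(j)=Z_{YM}(\hj_*)\sum_j\chi(j/k)\,\cN(j)\prod_\tau\cos\cS_\tau+O\big(k^{E/2-1}\max|\cN|\big).
\ee
\emph{The error is one power of $k$ below the stationary phase contributions to the sum on the right.}

\emph{Proof.} Keep more terms in step \emph{iv)} of Theorem 1. Each is a differential operator, with coefficients smooth in $\hj$, applied to $u$. Since $m$ does not depend on $\hj$, all $\hj$-derivatives of these terms are again polynomially bounded in $|\rho|$. The matrices $\Phi_a^\dagger\Phi_a$, the $|\alpha_a|$, the dimensions and the volume weights have expansions of the same kind. The proof of Theorem 3 then gives, for any $M$,
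\[
Z(j)=\cN(j)\Big[\sum_{\rm signs}e^{i\sum_\tau\pm\cS_\tau}\,z_{\rm signs}(\hj,k)+O(k^{-M})\Big].
\]
The derivatives of $z_{\rm signs}$ up to any prescribed order are bounded uniformly in $k$. With $n_3$ the number of tetrahedra, $z_{\rm signs}=2^{-n_3}Z_{YM}+O(1/k)$.

Take $M>E/2+1$ and apply Poisson summation. The sign in $\cN$ contributes $e^{i\pi n_ej_e}$ for an interior edge shared by $n_e$ tetrahedra. By the Schl\"afli identity, the stationary points of the resulting integrals are the solutions of the Regge equations. The leading term of each integral, of order $k^{E/2}\max|\cN|$, involves $z_{\rm signs}$ only through its value at $\hj_*$. The same expansion with $z_{\rm signs}=2^{-n_3}$ gives the sum on the right of (\ref{sum}). $\square$

\emph{The 4-dimensional model.} For $G=Spin(4+N)$, the irrep $\cU_j$ has spins $j^\pm=(1\pm\gamma)J/2$, where $J=\mu_1j$ and $\gamma=\mu_2/\mu_1\in(0,1)$. Take the complete graph on five nodes, with frames in the diagonal $SU(2)$. Up to a sign, $\cA_L$ is then the coherent EPRL vertex. We take $\cA_G$ as the unified vertex.

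For the Regge state of a non-degenerate 4-simplex, $\cA_L$ has four classes of critical points \cite{Barrett}. Their contributions are of order $k^{-12}$, with phases $e^{\pm i\gamma S_R}$ and $e^{\pm iS_R}$, where $S_R=\sum J_e\Theta_e$. Their Hessians are non-degenerate \cite{KS}. Theorem 1 therefore gives
\be\label{4d}
\cA_G=\{15\rho\}_{SO(N)}\,\frac{(2\pi)^{8N}}{{\rm vol}(G/K)^4}\sum_c\frac{\cA_L^c}{(\det Q_c^{(1)})^{N/2}}+O\big((1+|\rho|)^p\,k^{-13-8N}\big).
\ee
Here $Q^{(1)}_c$ is the $16\times16$ matrix of (\ref{Q}) on one copy of $\mathbb R^4$ in $\fm$. It is homogeneous of degree one in the spins, so the Regge phases are unchanged.

Now fix such gravitational data on each of the $n_4$ simplices of a triangulation. Give each face the weight $\dim\cV_{\lambda}\exp(-t_f[C_G(\lambda)-C_G(j\mu)]/2)$, with $t_f>0$, and sum over the gauge labels. For $|\rho|\le k^\eta$ use (\ref{cas}) and (\ref{4d}). For larger $\rho$ use $|\cA_G|\le1$ and the Gaussian weight, as in Theorem 3. The result is
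\[
\prod_f\dim\cV_{j_f\mu}\;\Big[Z_{YM}\prod_{\rm simplices}\ \sum_c\cA_L^c\,\cG_c+O\big(k^{-1-(12+8N)n_4}\big)\Big],
\]
where $Z_{YM}$ is now the 4D heat-kernel amplitude of $SO(N)$. For $N=10$, the single group $Spin(14)$ yields the EPRL asymptotics together with an $SO(10)$ gauge theory. In contrast with 3D, the times $t_f$ are an input. They can be chosen from the geometry, as in \cite{CFL,OP}.

\emph{Conclusions.} For every compact simple group of rank at least two, the state sum (\ref{Z}) contains Regge gravity and an interacting lattice gauge theory. The coset sector reduces to the factor $\omega(2\Omega)^{-r}$ and the phase $2r\arg\Delta$. The YM action comes from the unified volume, and the sum over spins evaluates it on the solution of the Regge equations. The separation of the sectors persists for the 4D vertex.

These results concern integer $j$, Euclidean signature and a fixed triangulation. The state sum is motivated by (\ref{action}) but is not derived from it. Theorem 4 excludes the degenerate stationary sets produced by interior vertices, and in 4D we have not summed over the gravitational data. Half-integer spins, fermions, a Lorentzian vertex and the continuum limit remain open.

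\end{document}
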